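\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\t{_{\text{\tiny T}}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ct}{c_{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\Large The McKean--Vlasov Transition in Large Volume:\\
Optimal Bounds on its Location and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:}
We consider the McKean--Vlasov equation on the $d$--dimensional torus of side $L$. Chayes and Panferov showed that for isotropic interactions, $d\geq2$ and $L$ large, the phase transition is discontinuous and occurs at a point $\theta\t$ below the point $\theta^\sharp$ of linear instability. We prove that in fact $\theta\t<\ct\theta^\sharp$ for an explicit constant $\ct\approx0.941$, and that no smaller constant is possible. Optimality follows from a sharp entropy inequality: among all planar patterns of a single wavelength, periodic or not, the hexagonal one is extremal. We also estimate the discontinuity. For stable interactions it vanishes as $L\to\infty$. Under a slightly stronger stability condition, both the jump and the finite size shift of $\theta\t$ are $O(L^{-d/(d+1)})$, and this exponent is optimal for that class. For unstable interactions the jump in $L^1$ tends to its maximal value and we find the exact asymptotics of $\theta\t$.
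}
\end{quote}

\section{Introduction}

The subject of this paper is the phase transition of the McKean--Vlasov equation
\begin{equation}
\rho_t=\Delta\rho+\theta L^d\,\nabla\cdot\rho\nabla(V\star\rho)
\end{equation}
for probability densities on the torus $\T_L^d$. The equation is the gradient flow of the free energy
\begin{equation}
\mathcal F_\theta(\rho)=\mathcal S(\rho)+\tfrac12\theta L^d\iint V(x-y)\rho(x)\rho(y)\,dxdy,
\qquad \mathcal S(\rho)=\int\rho\log\rho,
\end{equation}
whose minimizers solve the Kirkwood--Monroe equation \cite{KM}
\begin{equation}\label{KM}
\rho=\frac{e^{-\theta L^dV\star\rho}}{\int e^{-\theta L^dV\star\rho}}.
\end{equation}
If $\hat V$ takes negative values, the uniform density $\rho_0=L^{-d}$ ceases to be a minimizer at some $\theta\t$, and ceases to be linearly stable at some $\theta^\sharp\geq\theta\t$ \cite{GP}. The principal theorem of Chayes and Panferov \cite[Theorem 2.14]{CP} states that if $d\geq2$, $V$ is isotropic and $L$ is large, then $\theta\t<\theta^\sharp$ and the transition is discontinuous. We ask how far below $\theta^\sharp$ the transition must lie, and how large the discontinuity is.

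The following earlier work bears on these questions.

$\bullet$ The proof in \cite{CP} is a third order expansion along three resonant waves, a mechanism familiar from the Landau theory of freezing \cite{AM}. If its constants are tracked, it gives some ratio below one, but it says nothing about the best ratio. Further criteria for continuous and discontinuous transitions appear in \cite{CGPS}, \cite{GS} and \cite{BBR}, and sharp thresholds for several models on the circle in \cite{MR}. Infinite volume transitions for the related Gross--Pitaevskii functional are studied in \cite{LN}.

$\bullet$ An approximately universal ratio between freezing and linear instability was derived from a density functional ansatz in \cite{LMGK}. In the model of \cite{BDL} the density is restricted to waves of prescribed length. For a single length, Savitz, Babadi and Lifshitz \cite[\S7.2]{SBL} compare stripes with hexagons and find that the hexagons melt at temperature $1.063$. This number is our $1/\ct$. What we add is a proof that no other pattern does better, and that the number is the sharp bound for finite range potentials.

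$\bullet$ The scale $L^{-d/(d+1)}$ is that of droplet formation. It was analyzed by Biskup, Chayes and Koteck\'y \cite{BCK}, and established for the ferromagnetic Gates--Lebowitz--Penrose functional in \cite{CCELM}. There both phases are homogeneous and explicit. Here the second phase is unknown, and our arguments do not identify it.

\subsection{Mathematical Assumptions and Notations}

As in \cite{CP}, $\mathscr V$ is the class of even $V\in L^1(\R^d)$ that are bounded below and vanish outside some ball $|x|\leq a$. We take $L>2a$. Let $\hat V(k)=\int Ve^{-ik\cdot x}dx$ and $v=\hat V(0)$. The class $\mathscr V_N$ consists of those $V\in\mathscr V$ with $\min\hat V<0$. For these, and $L$ large, put
\[
1/\theta^\sharp(L)=\max_{0\neq k\in\frac{2\pi}L\mathbb Z^d}(-\hat V(k)),\qquad
1/\theta^\sharp_\infty=\max_{k\in\R^d}(-\hat V(k)).
\]
Clearly $\theta^\sharp(L)\geq\theta^\sharp_\infty$ and $\theta^\sharp(L)\to\theta^\sharp_\infty$.

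A function $\eta$ on a torus or on $\R^d$ is {\it admissible} if it is bounded, has compact support and satisfies $\eta\geq-1$. With $\Phi(t)=(1+t)\log(1+t)-t$, set
\[
\cH(\eta)=\int\Phi(\eta),\qquad \cE_U(\eta)=\iint U(x-y)\eta(x)\eta(y)\,dxdy,
\]
and write $\cE=\cE_V$ and $\cG_\theta=\cH+\frac12\theta\cE$. If $\rho=\rho_0(1+\eta)$ is a probability density, then $\eta$ has mean zero and
\[
\mathcal S(\rho)-\mathcal S(\rho_0)=L^{-d}\cH(\eta),\qquad
\mathcal F_\theta(\rho)-\mathcal F_\theta(\rho_0)=L^{-d}\cG_\theta(\eta).
\]
From \cite[\S2.1]{CP} we use that minimizers of $\mathcal F_\theta$ exist, are bounded and satisfy Eq.(\ref{KM}). Thus $\theta\t(L)$ is the largest $\theta$ such that $\cG_\theta\geq0$ on the admissible functions of mean zero on $\T_L^d$. We let $\theta_\infty$ be the largest $\theta$ such that $\cG_\theta\geq0$ on all admissible functions on $\R^d$.

\medskip
\noindent{\bf Definition} \ The potential $V$ is {\it stable} if $\cE(g)\geq0$ for every admissible $g\geq0$ on $\R^d$. It is {\it strictly stable} if $V-\delta|V|$ is stable for some $\delta>0$.
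\medskip

Stability is condition--K of \cite{CP} without the boundedness of $V$. Every non--negative potential in $\mathscr V$ is strictly stable. So is every bounded superstable one, since $\cE_{|V|}(g)$ is then at most a constant times the sum of the squared masses of $g$ in the unit cubes.

We shall often use Taylor's formula and its standard consequence, by Jensen's inequality:
\begin{equation}\label{Phi}
2\Phi(t)=t^2\int_0^1\frac{2(1-y)}{1+yt}\,dy\ \geq\ \frac{t^2}{1+t/3}\ \geq\ t^2-\frac{t^3}3 .
\end{equation}
Constants denoted by $C$ may depend on $V$ and $d$ but not on $L$.

\subsection{Summary and Statement of Results}

Let $\omega=2[\cos x_1+\cos x_2+\cos(x_1+x_2)]$, a function with range $[-3,6]$, and let $\av\cdot$ denote the average over $[0,2\pi]^2$. Define
\begin{equation}\label{ct}
\ct=\inf_{0<b\leq1/3}\frac{2\av{\Phi(b\omega)}}{\av{(b\omega)^2}}.
\end{equation}
Numerically $\ct\approx0.941$, with $b\approx0.19$. The proofs use only the bound $\ct<19/20$, which is verified below.

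Section 2 concerns the location of the transition. In \S2.1 we compare the torus with the whole space. In \S2.2 and \S2.3 we prove the sharp entropy inequality, first for one hexagon of wave vectors and then for arbitrary waves of unit wave number. The main result, Theorem \ref{main}, is in \S2.4. Under the hypotheses of \cite[Theorem 2.14]{CP} we have
\[
\theta\t<\ct\,\theta^\sharp ,
\]
and in $d=2$ this fails for every smaller constant, even for smooth stable potentials.

Section 3 concerns the size of the transition, in any dimension and without isotropy. In \S3.1 we show that for stable $V$ the jump tends to zero. For strictly stable $V$, the jump in entropy and $\theta\t(L)-\theta_\infty$ are $O(L^{-d/(d+1)})$. In \S3.2 we show that this order is attained. In \S3.3 we treat unstable $V$, for which $\theta\t$ is asymptotic to an explicit multiple of $L^{-d}\log L$.

Two questions are not settled here. One is the best constant in a fixed dimension $d\geq3$. The other is whether the order $L^{-d/(d+1)}$ is attained by isotropic potentials: our examples are arbitrarily close to isotropic ones, but are not isotropic.

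\section{Phase Transitions}

\subsection{The torus and the whole space}

The first lemma is essentially contained in \cite{CP}. We include a proof that covers all of $\mathscr V_N$.

\begin{lemma}\label{coex}
If $\theta\t(L)<\theta^\sharp(L)$, then $\mathcal F_{\theta\t}$ has a non--uniform minimizer in addition to $\rho_0$. Thus the transition is discontinuous.
\end{lemma}

\begin{proof}
Take minimizers $\rho_0(1+\eta_n)$ at $\theta_n\downarrow\theta\t$, so that $\cG_{\theta_n}(\eta_n)<0$. Since $V$ is bounded below, Eq.(\ref{KM}), with Jensen's inequality in the denominator, bounds the $\eta_n$ uniformly. Since $V\in L^1$, the same equation makes them equicontinuous. A subsequence therefore converges uniformly, and the limit gives a minimizer at $\theta\t$. If the limit were zero, we would have
$2\cG_{\theta_n}(\eta_n)\geq(1-o(1)-\theta_n/\theta^\sharp)\|\eta_n\|_2^2>0$.
\end{proof}

\begin{lemma}\label{split}
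Let $U\in L^1$ be even, $\eta$ admissible and $K\geq1$. For $f=\eta$ and for $f=|\eta|$,
\[
\big|\cE_U(f)-\cE_U((\eta-K)^+)\big|\leq K\|U\|_1\min\{6\cH(\eta),\,2\|\eta\|_1\}.
\]
\end{lemma}

\begin{proof}
Let $\eta'=\min(\eta,K)$ and $\eta''=(\eta-K)^+$. Then $\eta=\eta'+\eta''$ and $|\eta|=|\eta'|+\eta''$. By Young's inequality the left side is at most $\|U\|_1\int(\eta'^2+2K\eta'')$. The integrand is at most $2K|\eta|$. By Eq.(\ref{Phi}), $t^2\leq\frac83K\Phi(t)$ for $t\leq K$, and $t\leq\frac83\Phi(t)$ for $t\geq1$. So the integrand is also at most $6K\Phi(\eta)$.
\end{proof}

Parts (a) and (b) of the next result recover Theorems 3.1 and 3.2 of \cite{CP}, with the limit identified and without boundedness of $V$. Part (c) is the estimate that controls the jump.

\begin{proposition}\label{lim}
Let $V\in\mathscr V_N$.

\noindent{\rm(a)} We have $\theta\t(L)\geq\theta_\infty$ and $\theta\t(L)\to\theta_\infty$.

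\noindent{\rm(b)} If $V$ is stable then $\theta_\infty\geq1/(3\|V\|_1)$. Otherwise $\theta_\infty=0$.

\noindent{\rm(c)} Let $V$ be stable and $\theta\geq\theta_\infty$. If $\eta$ is admissible on $\T_L^d$, has mean zero and satisfies $\cG_\theta(\eta)\leq0$, then
\[
L^{-d}\cH(\eta)\leq2(1+\theta_\infty v)\Big(\frac\theta{\theta_\infty}-1\Big).
\]
\end{proposition}

\begin{proof}
Extend an admissible function on a torus periodically to $n^d$ cells, and by zero outside. This multiplies $\cH$ and $\cE$ by $n^d$, up to an error $O(n^{d-1})$. Hence
\begin{equation}\label{gc}
\cG_{\theta_\infty}(\eta)\geq0\quad\text{for all admissible $\eta$ on any torus, whatever the mean.}
\end{equation}
In particular $\theta\t\geq\theta_\infty$. In the same way stability passes to tori, and it implies $v\geq0$.

Next we change the overall density. For $\eta$ of mean zero on $\T_L^d$ and $t>-1$, define $\eta_t$ by $1+\eta_t=(1+t)(1+\eta)$. Then $\cH(\eta_t)=L^d\Phi(t)+(1+t)\cH(\eta)$ and $\cE(\eta_t)=L^dvt^2+(1+t)^2\cE(\eta)$. Therefore
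\begin{equation}\label{scale}
\cG_\theta(\eta_t)=L^d\big[\Phi(t)+\tfrac12\theta vt^2\big]+(1+t)\,\cG_{(1+t)\theta}(\eta).
\end{equation}

(a) Given $\theta>\theta_\infty$, take $\zeta$ on $\R^d$ with $\cG_\theta(\zeta)<0$ and place it in a large torus. There $\zeta=\eta_t$ with $t=L^{-d}\int\zeta$. The first term on the right of Eq.(\ref{scale}) is $O(L^{-d})$, so the second is eventually negative. Thus $\theta\t\leq(1+t)\theta$, and $t\to0$.

(b) For stable $V$, Lemma \ref{split} with $K=1$ gives $\cE\geq-6\|V\|_1\cH$. If instead $\cE(g)<0$ for some $g\geq0$, then $\cG_\theta(ng)\to-\infty$ for every $\theta>0$.

(c) Write $\theta=(1+\tau)\theta_\infty$ and $s=L^{-d}\cH(\eta)$. For $t>\tau$ the hypothesis gives
\[
\cG_{(1+t)\theta_\infty}(\eta)\leq-\frac{t-\tau}{1+\tau}\,\cH(\eta).
\]
Since $\Phi(t)\leq t^2/2$, Eqs.(\ref{gc}) and (\ref{scale}) yield $(t-\tau)s\leq\frac12(1+\theta_\infty v)t^2$. Now let $t\downarrow2\tau$.
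\end{proof}

\subsection{A single hexagon of wave vectors}

\begin{lemma}\label{num}
We have $\ct<19/20$, and the infimum in Eq.(\ref{ct}) is attained.
\end{lemma}

\begin{proof}
Expanding the integrand in Eq.(\ref{Phi}) gives, for $t\geq-3/7$,
\[
\frac{2\Phi(t)}{t^2}\leq1-\frac t3+\frac{t^2}6-\frac{t^3}{10}+\frac{t^4}{15}+\frac{(3/7)^5}{21(1-3/7)}.
\]
The moment $\av{\omega^n}$ counts closed walks of $n$ steps on the triangular lattice. For $n=2,\dots,6$ these numbers are $6,12,90,360,2040$. Taking $b=1/7$,
\[
\ct\leq1-\frac2{21}+\frac5{98}-\frac6{343}+\frac{68}{7203}+\frac{81}{67228}<0.949 .
\]
The quotient in Eq.(\ref{ct}) is continuous and tends to $1$ as $b\to0$, so it has a minimum.
\end{proof}

\begin{lemma}\label{cond}
Let $h$ and $r$ be bounded random variables with $h+r\geq-1$ and $\mathbb E[r\mid h]=0$. Then $h\geq-1$, the variable $w=1+h+r/3$ is positive where $r\neq0$, and
\[
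2\,\mathbb E\,\Phi(h+r)\geq2\,\mathbb E\,\Phi(h)+\mathbb E\,[r^2/w],
\]
with $r^2/w$ read as zero where $r=0$.
\end{lemma}

\begin{proof}
Conditioning on $h$ shows that $h\geq-1$ and that $r=0$ a.s.\ on $\{h=-1\}$. Elsewhere $w=\frac23(1+h)+\frac13(1+h+r)>0$ and
\[
\Phi(h+r)=\Phi(h)+r\log(1+h)+(1+h)\,\Phi\Big(\frac r{1+h}\Big).
\]
The middle term has conditional mean zero. By Eq.(\ref{Phi}) the last is at least $r^2/2w$.
\end{proof}

\begin{lemma}\label{hex}
Let $x_3=-x_1-x_2$ and $h=2\,{\rm Re}\sum_{j=1}^3z_je^{ix_j}$ with $z_j\in\mathbb C$. If $h\geq-1$, then $2\av{\Phi(h)}\geq\ct\av{h^2}$.
\end{lemma}

\begin{proof}
After a translation we may assume that $z_j=a_je^{i\varphi}$, with $a_j\geq0$ and a common phase $|\varphi|\leq\pi/3$. The permutations of $x_1,x_2,x_3$ and the map $x\mapsto-x$ preserve both $\av\cdot$ and $\omega$. The average of $h$ over the group they generate is $b\omega$, where $b=\frac13(a_1+a_2+a_3)\cos\varphi$. Hence $0\leq b\leq1/3$, and $q=h-b\omega$ has conditional mean zero given $\omega$. It follows that
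\[
3\av{q^2(b\omega+q/3)}=\av{h^3}-\av{(b\omega)^3}=12\,(a_1a_2a_3\cos3\varphi-b^3)\leq0.
\]
Here we used $\cos3\varphi\leq\cos^3\varphi$ and the arithmetic--geometric mean inequality. Lemma \ref{cond} and the bound $1/w\geq2-w$ now give
\[
2\av{\Phi(h)}\geq2\av{\Phi(b\omega)}+\av{q^2}\geq\ct\av{(b\omega)^2}+\av{q^2}\geq\ct\av{h^2}.\qedhere
\]
\end{proof}

\subsection{Arbitrary waves of unit wave number}

We must now exclude all other patterns, including quasiperiodic and disordered ones. We must also exclude patterns that occupy a vanishing fraction of the plane, and for this reason infinite measures are allowed.

\medskip
\noindent{\bf Definition} \ A {\it stationary wave} is a translation invariant, $\sigma$--finite Borel measure $\mu$ on the set of smooth functions $\eta:\R^2\to[-1,\frac52]$ with $\Delta\eta+\eta=0$, such that $\int\eta(0)^2d\mu<\infty$.
\medskip

By a {\it field} we mean $f(x)=F(\eta(\cdot+x))$ with $F\in L^2(\mu)\cap L^\infty(\mu)$. In this subsection $\av f=\int f(0)\,d\mu$. This is defined whenever $f$ is a product of two or more fields. The spectral measure $\nu_f$ is given by $\av{f(\cdot+x)\bar f}=\int e^{ik\cdot x}d\nu_f(k)$. Its support, the {\it spectrum} of $f$, is the smallest closed set that supports the Fourier transform of almost every realization. The spectrum of $\eta$ lies in the unit circle $S$. We shall use three facts.

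\smallskip
(F1) If two or more fields have compact spectra whose algebraic sum omits $0$, their product has mean zero. Indeed the product has spectrum in that sum, so it is annihilated by convolution with a Schwartz function of integral one.

\smallskip
(F2) Let $r$ be a real field with spectrum in $S$, and let $P=-P\subset S$ be finite with $\nu_r(P)=0$. Then $r$ is the $L^2$ limit of uniformly bounded real fields $r_n$ with spectra in $S\setminus P$ and $\nu_{r_n}\leq\nu_r$. To see this, take an even smooth bump $0\leq\chi\leq1$ equal to one near the origin. For large $n$, apply the Fourier multiplier $1-\sum_{p\in P}\chi(n(k-p))$, whose kernel has bounded total variation. All moments of total degree at least two converge under this approximation.

\smallskip
(F3) Three unit vectors in the plane with sum zero make angles $2\pi/3$. Four unit vectors with sum zero form two opposite pairs.

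\smallskip
The use of (F3) to compute fourth moments goes back to Zygmund \cite{Z}. A {\it hexagon} will mean the vertex set of a regular hexagon inscribed in $S$. For a real field $r$ with spectrum in $S$, define $\beta(r)\geq0$ by $6\beta(r)^2=\max_Z\nu_r(Z)$, the maximum being over hexagons.

\begin{lemma}\label{third}
Let $r$ be a real field with spectrum in $S$.

\noindent{\rm(a)} If $\mu$ is an ergodic probability measure, then $\av{r^3}\leq2\beta(r)\av{r^2}$.

\noindent{\rm(b)} If $L^2(\mu)$ contains no non--zero invariant function, then $\av{r^3}=0$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_r$. Cut $S$ into $6N$ equal open arcs whose endpoints are $\nu$--null. By (F2) we may assume that the spectrum avoids the endpoints. Smooth multipliers then give $r=\sum_Ir_I$, where $r_I$ is a field with spectrum in the arc $I$. By (F1) and (F3), $\av{r_Ir_Jr_K}=0$ unless $J$ and $K$ are the two rotations of $I$ by $\pm2\pi/3$.

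For such a triple, no chord of $I$ is parallel to a chord of $J$. The spectra of $|r_I|^2$ and $|r_J|^2$ lie in $I-I$ and $J-J$, so they meet at most at the origin. Therefore $\av{|r_I|^2|r_J|^2}$ equals the inner product of the projections of these two fields onto the invariant functions. In case (b) it vanishes, and so does $\av{r^3}$. In case (a) it equals $\nu(I)\nu(J)$, and by Cauchy--Schwarz
\[
|\av{r_Ir_Jr_K}|\leq[\nu(I)\nu(J)\nu(K)]^{1/2}.
\]
Group the arcs into orbits $O$ under rotation by $\pi/3$. Each orbit contributes twelve ordered triples. Since $\nu$ is even, each triple has $\nu(I)+\nu(J)+\nu(K)=\nu(O)/2$. Hence
\[
\av{r^3}\leq12\sum_O\big(\nu(O)/6\big)^{3/2}\leq2\max_O\big(\nu(O)/6\big)^{1/2}\av{r^2}.
\]
By compactness, the upper limit of the maximum as $N\to\infty$ is at most $\beta(r)$.
\end{proof}

\begin{proposition}\label{wave}
Every stationary wave satisfies $2\av{\Phi(\eta)}\geq\ct\av{\eta^2}$.
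\end{proposition}

\begin{proof}
If $\av{\eta^3}\leq0$, the claim follows from Eq.(\ref{Phi}). By exhaustion, the space splits into countably many invariant sets of finite measure and a remainder that has no invariant subset of finite positive measure. Lemma \ref{third}(b) disposes of the remainder. On the other pieces we use the ergodic decomposition. So let $\mu$ be an ergodic probability measure. By Lemma \ref{third}(a) we may assume that $\beta=\beta(\eta)>0$.

Choose a hexagon $Z=\{\pm k_1,\pm k_2,\pm k_3\}$, with $k_1+k_2+k_3=0$, of spectral mass $6\beta^2$. Let
\[
h(x)=2\,{\rm Re}\sum_jz_je^{ik_j\cdot x}
\]
be the spectral projection of $\eta$ onto $Z$, and let $r=\eta-h$. The $|z_j|$ are invariant, hence constant. Thus $\av{h^2}=2\sum|z_j|^2=6\beta^2$ and $|h|\leq6\beta$. Also $\nu_r(Z)=0$ and $\beta(r)\leq\beta$.

Any polynomial in $h$ has spectrum in the lattice generated by $Z$. This lattice meets $S$ only in $Z$, so all such polynomials are orthogonal to $r$. Hence $\mathbb E[r\mid h]=0$. Lemma \ref{cond}, followed by Lemma \ref{hex} applied to each realization of $h$, gives
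\[
2\av{\Phi(\eta)}\geq\ct\av{h^2}+\av{r^2/w},\qquad w=1+h+r/3 .
\]
By Lemma \ref{num} it remains to show that
\begin{equation}\label{rest}
\av{r^2/w}\geq\tfrac{19}{20}\av{r^2}.
\end{equation}

We claim that
\begin{equation}\label{mom}
\av{r^2h}=0,\qquad\av{r^3h}=0,\qquad\av{r^2(h^2-6\beta^2)}=0.
\end{equation}
By (F2) we may suppose that the spectrum of $r$ avoids $Z$. The spectrum of $h^2-6\beta^2$ lies in $(Z+Z)\setminus\{0\}$. In each of the three cases, (F3) shows that a vanishing sum of wave vectors would force a wave vector of $r$ into $Z$. So (F1) proves the claim.

Assume $r\neq0$, and let $\av\cdot_r$ denote expectation with respect to $r^2d\mu/\av{r^2}$. Put $y=2\beta/3$. By Eq.(\ref{mom}) and Lemma \ref{third}(a), $\bar w:=\av w_r\leq1+y$. By Eq.(\ref{mom}) again, under $\av\cdot_r$ the variable $h$ has mean zero and variance $6\beta^2$, and is uncorrelated with $r$. So the variance of $w$ is at least $6\beta^2=\frac{27}2y^2$. Finally $w=1+\frac23h+\frac13\eta\leq\frac{11}6+6y$. The identity
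\[
\frac1w=\frac2{\bar w}-\frac w{\bar w^2}+\frac{(w-\bar w)^2}{\bar w^2w}
\]
now gives
\[
\av{1/w}_r\geq\frac1{1+y}+\frac{81y^2}{(1+y)^2(11+36y)}
=\frac{19}{20}+\frac{11-162y+763y^2-684y^3}{20(1+y)^2(11+36y)}.
\]
The last numerator equals
\[
(1-8y)^2(9-11y)+(2-7y+11y^2)+20y^3 .
\]
The middle term has negative discriminant, so it is positive. Also $\frac{27}2y^2\leq\av{\eta^2}\leq\frac{25}4$, so $y<9/11$. This proves Eq.(\ref{rest}).
\end{proof}

The constraint on the wave number can be replaced by a penalty, at an arbitrarily small loss.

\begin{proposition}\label{SH}
For every $0<c<\ct$ there is an $M<\infty$ such that
\[
2\cH(\zeta)+M\|(\Delta+1)\zeta\|_2^2\geq c\,\|\zeta\|_2^2
\]
for all smooth admissible $\zeta$ on $\R^2$.
\end{proposition}

\begin{proof}
Otherwise there are $\zeta_n$, with $N_n=\|\zeta_n\|_2^2>0$, such that $2\cH(\zeta_n)\leq cN_n$ and $\|(\Delta+1)\zeta_n\|_2^2=o(N_n)$. Let $\sigma$ be a radial probability measure of compact support, and write $\hat\sigma(1)$ for the value of $\hat\sigma$ on $S$. Since $|\hat\sigma(k)-\hat\sigma(1)|$ is at most a constant times $\big||k|^2-1\big|$,
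\begin{equation}\label{mv}
\|\sigma\star\zeta_n-\hat\sigma(1)\zeta_n\|_2^2=o(N_n).
\end{equation}
The Bessel function $J_0$ has minimum $-0.4027\ldots$, so the uniform measure on a suitable circle has $\hat\sigma(1)=-\frac25$. For this measure $\frac25\zeta_n-1\leq\frac25\zeta_n+\sigma\star\zeta_n$. Hence $\|(\zeta_n-\frac52)^+\|_2^2=o(N_n)$.

Let $\kappa\in C_c^\infty$ be a radial probability density, so concentrated that $\gamma=\hat\kappa(1)$ satisfies $\gamma^2\ct>c$. Put $\xi_n=\kappa\star\min(\zeta_n,\frac52)$. By Jensen's inequality, Eq.(\ref{mv}) and the preceding estimate,
\[
2\cH(\xi_n)\leq cN_n,\qquad\|\xi_n\|_2^2=(\gamma^2+o(1))N_n,\qquad\|(\Delta+1)\xi_n\|_2^2=o(N_n).
\]
All translates of $\xi_n$ belong to $Y=\{\kappa\star g:-1\leq g\leq\frac52\}$. This set is compact for locally uniform convergence of all derivatives.

Let $\mu_n$ be the image of $\|\xi_n\|_2^{-2}dx$ under $x\mapsto\xi_n(\cdot+x)$, restricted to the locally compact space $Y\setminus\{0\}$. It is translation invariant, and $\int\eta(x)^2d\mu_n(\eta)=1$ for each $x$. The open sets $\{|\eta(x)|>\varepsilon\}$ cover $Y\setminus\{0\}$, so the $\mu_n$ are uniformly bounded on compact sets. Let $\mu$ be a vague limit of a subsequence. By lower semicontinuity, $\av{\eta^2}\leq1$ and $\mu$ is carried by solutions of $\Delta\eta+\eta=0$. So $\mu$ is a stationary wave.

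The function $\Psi(t)=t^2-2\Phi(t)$ is continuous and $O(|t|^3)$. The set $\{|\eta(0)|<\varepsilon\}$ therefore contributes $O(\varepsilon)$ to $\int\Psi(\eta(0))d\mu_n$, uniformly in $n$, and its complement is compact. Hence
\[
\av{\Psi(\eta)}=\lim_n\Big(1-\frac{2\cH(\xi_n)}{\|\xi_n\|_2^2}\Big)\geq1-\frac c{\gamma^2}>1-\ct .
\]
But Proposition \ref{wave} says that $\av{\Psi(\eta)}\leq(1-\ct)\av{\eta^2}\leq1-\ct$.
\end{proof}

\subsection{First order transitions: the optimal gap}

We can now prove the main result.

\begin{theorem}\label{main}
{\rm(a)} Let $d\geq2$ and let $V\in\mathscr V_N$ be isotropic. Then $\theta_\infty<\ct\theta^\sharp_\infty$. For all sufficiently large $L$ the transition is discontinuous and
\[
\theta\t(L)<\ct\,\theta^\sharp(L).
\]
{\rm(b)} For every $c<\ct$ there is a smooth, stable, isotropic $V\in\mathscr V_N$ on $\R^2$ such that $\theta\t(L)>c\,\theta^\sharp(L)$ for all sufficiently large $L$.
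\end{theorem}

\begin{proof}
(a) Let $k^\sharp$ minimize $\hat V$ on $\R^d$. Choose linearly independent $k_1,k_2\in\frac{2\pi}L\mathbb Z^d$ within $O(1/L)$ of two vectors of length $|k^\sharp|$ that make an angle $2\pi/3$. (If $k^\sharp=0$, choose them within $O(1/L)$ of the origin.) By isotropy and smoothness, $\hat V=-1/\theta^\sharp_\infty+O(L^{-2})$ at $k_1$, $k_2$ and $k_1+k_2$.

Let $b$ be optimal in Eq.(\ref{ct}) and put $\eta(x)=b\,\omega(k_1\cdot x,k_2\cdot x)$. The map $x\mapsto(k_1\cdot x,k_2\cdot x)$ carries the uniform measure on $\T_L^d$ to the uniform measure on the two--torus. Hence
\[
L^{-d}\cH(\eta)=3b^2\ct,\qquad L^{-d}\cE(\eta)=-6b^2/\theta^\sharp_\infty+O(L^{-2}).
\]
So $\cG_\theta(\eta)=0$ at some $\theta=\ct\theta^\sharp_\infty+O(L^{-2})$, and necessarily $\theta\geq\theta\t(L)\geq\theta_\infty$. If $V$ is stable, Proposition \ref{lim}(c) gives, as $L\to\infty$,
\[
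0<3b^2\ct\leq2(1+\theta_\infty v)\big(\ct\theta^\sharp_\infty/\theta_\infty-1\big).
\]
If $V$ is not stable, then $\theta_\infty=0$. In both cases $\theta_\infty<\ct\theta^\sharp_\infty$. The remaining assertions follow from Proposition \ref{lim}(a) and Lemma \ref{coex}.

(b) We may assume $c>0$. Choose $c<c'<\ct$ and a radial probability density $\kappa\in C_c^\infty(\R^2)$ such that $\gamma=\hat\kappa(1)$ satisfies $\gamma^2c'>c$. Let
\[
V=\big[M(\Delta+1)^2-1\big](\kappa\star\kappa).
\]
On $S$ we have $\hat V=-\gamma^2$, so $V\in\mathscr V_N$ and $\theta^\sharp_\infty\leq\gamma^{-2}$. For admissible $\eta$ put $\zeta=\kappa\star\eta$. By Jensen's inequality,
\[
2\cG_{c'}(\eta)\geq2\cH(\zeta)+c'M\|(\Delta+1)\zeta\|_2^2-c'\|\zeta\|_2^2 .
\]
For large $M$ this is non--negative, by Proposition \ref{SH}. Thus $\theta_\infty\geq c'$, and $V$ is stable by Proposition \ref{lim}(b). Finally $\theta\t(L)\geq c'>c\,\theta^\sharp_\infty$, and $\theta^\sharp(L)\to\theta^\sharp_\infty$.
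\end{proof}

\noindent{\bf Remark} \ Isotropy enters part (a) only through the choice of $k_1$ and $k_2$. The same conclusion holds whenever $\hat V$ attains its minimum at three non--collinear vectors with sum zero.

\medskip
\noindent{\bf Remark} \ The constant $\ct$ is the best one valid for all $d\geq2$, but in a fixed dimension $d\geq3$ it can be lowered. Replace $\omega$ by the body--centered cubic pattern $4(\cos x_1\cos x_2+\cos x_2\cos x_3+\cos x_3\cos x_1)$, with three independent variables. Its minimum is $-4$, and its moments of orders $2,\dots,6$ are $12,48,540,4320,42240$. The computation of Lemma \ref{num} with $b=1/10$ then gives the constant $0.93$. In view of \cite{AM} one may expect this pattern to be optimal in $d=3$, but we have no proof.

\section{The Large Volume Limit}

In this section $d\geq1$ and no isotropy is assumed. We let $\rho\t=\rho_0(1+\eta\t)$ be any minimizer at $\theta\t(L)$, taken non--uniform if there is one. The jump in entropy is
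\[
s_L=\mathcal S(\rho\t)-\mathcal S(\rho_0)=L^{-d}\cH(\eta\t).
\]
Since $\cG_{\theta\t}(\eta\t)=0$, the jump in energy is $-s_L$.

We shall localize by the familiar device of averaging over the cubes $\Lambda_z=z+[0,\ell)^d$. Note that
\begin{equation}\label{fejer}
\ell^{-d}\int\mathbf 1_{\Lambda_z}(x)\mathbf 1_{\Lambda_z}(y)\,dz=\phi_\ell(x-y),\qquad\phi_\ell(x)=\prod_i\big(1-|x_i|/\ell\big)^+ ,
\end{equation}
and that $0\leq1-\phi_\ell\leq da/\ell$ on the support of $V$.

\subsection{Stable behavior}

\begin{theorem}\label{stable}
Let $V\in\mathscr V_N$ be stable.

\noindent{\rm(a)} We have $s_L\leq2(1+\theta_\infty v)(\theta\t(L)/\theta_\infty-1)$. In particular $s_L\to0$ and $\|\rho\t-\rho_0\|_1\to0$.

\noindent{\rm(b)} If $V$ is strictly stable, then for large $L$
\[
0\leq\theta\t(L)-\theta_\infty\leq CL^{-d/(d+1)},\qquad s_L\leq CL^{-d/(d+1)}.
\]
{\rm(c)} If $\theta_\infty<\theta^\sharp_\infty$, as is the case for isotropic $V$ in $d\geq2$, then for large $L$
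\[
C^{-1}s_L\leq\|\rho\t-\rho_0\|_1\leq Cs_L .
\]
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{lim} and Pinsker's inequality. For the other parts we record a consequence of stability and Lemma \ref{split}:
\begin{equation}\label{lin}
\cG_\theta(\eta)\geq\cH(\eta)-\theta\|V\|_1\|\eta\|_1 .
\end{equation}

(b) Let $\ell=L^{d/(d+1)}$ and $\theta=\theta_\infty+1/\ell$. Choose $\eta$ on $\R^d$ with $\cG_\theta(\eta)<0$, and put $g=(\eta-1)^+$. Since $\cE(\eta)<0$, strict stability and Lemma \ref{split} give
\[
\delta\,\cE_{|V|}(g)\leq\cE(g)\leq6\|V\|_1\cH(\eta).
\]
By the same lemma, $\cE_{|V|}(|\eta|)\leq C\cH(\eta)$. So for $\theta'>0$, Eq.(\ref{fejer}) yields
\[
\ell^{-d}\int\cG_{\theta'}(\eta\mathbf 1_{\Lambda_z})\,dz=\cH(\eta)+\tfrac12\theta'\cE_{\phi_\ell V}(\eta)
\leq\Big(1-\frac{\theta'}\theta+\frac{C\theta'}\ell\Big)\cH(\eta).
\]
This is negative for a suitable $\theta'=\theta_\infty+O(1/\ell)$. Hence some $\zeta$ supported in a cube of side $\ell$ has $\cG_{\theta'}(\zeta)<0$. Since $\Phi$ is superlinear, $\Phi(t)\geq(\theta'\|V\|_1+1)|t|-C$. Eq.(\ref{lin}) then gives $\|\zeta\|_1\leq C\ell^d$.

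Place $\zeta$ in $\T_L^d$, where its mean $t$ satisfies $|t|\leq C(\ell/L)^d=C/\ell$. The first term on the right of Eq.(\ref{scale}) is non--negative. Therefore $\theta\t(L)\leq(1+t)\theta'\leq\theta_\infty+C/\ell$. The bound on $s_L$ follows from (a).

(c) Write $\eta=\eta\t$ and $\theta=\theta\t$. The lower bound follows from Eq.(\ref{lin}). By Eq.(\ref{KM}), $\log(1+\eta)+\theta V\star\eta$ is a constant. Integrating against $1+\eta$ shows that this constant is $L^{-d}[\cH(\eta)+\theta\cE(\eta)]=-s_L$. Thus
\[
\eta+\theta V\star\eta=f-s_L,\qquad f=\eta-\log(1+\eta)\geq0 .
\]
The left side has mean zero, so $\|f-s_L\|_1\leq2s_LL^d$. Now $1+\theta\hat V\geq1-\theta/\theta^\sharp_\infty>0$ on $\R^d$. By Wiener's lemma, $\delta_0+\theta V$ has a convolution inverse that is a finite measure on $\R^d$. Its total variation is bounded for $\theta$ near $\theta_\infty$, since inversion is continuous. Hence $\|\eta\|_1\leq Cs_LL^d$.
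\end{proof}

\noindent{\bf Remark} \ Let $\theta=(1+\tau)\theta_\infty$ with $\tau\geq0$. Then $\cG_\theta\geq-\tau\cH$, so Proposition \ref{lim}(c) gives
\[
0\leq\mathcal F_\theta(\rho_0)-\min\mathcal F_\theta\leq2(1+\theta_\infty v)\tau^2
\]
uniformly in $L$. Thus a stable isotropic system in $d\geq2$ has a discontinuous transition on every large torus, well below $\theta^\sharp$, and yet has no latent heat at $\theta_\infty$ in the limit. This is what one expects if, at fixed total mass, the new phase first appears as a droplet.

\subsection{Optimality of the exponent}

For $V\in\mathscr V$ and $\ell>2a$ define
\[
V_\ell(x)=\phi_\ell(x)\sum_{j\in\mathbb Z^d}V(x+\ell j).
\]
Then $V_\ell\in\mathscr V$. Since $\sum_j\phi_\ell(\cdot+\ell j)=1$, we have
\[
\|V_\ell-V\|_1=2\int(1-\phi_\ell)|V|\leq2da\|V\|_1/\ell .
\]

\begin{theorem}\label{opt}
Let $V\in\mathscr V_N$ be strictly stable with $\theta_\infty<\theta^\sharp_\infty$. Fix $\ell$ sufficiently large. Then $V_\ell\in\mathscr V_N$ is strictly stable, and for the potential $V_\ell$ each of
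\[
\theta\t(L)-\theta_\infty,\qquad s_L,\qquad\|\rho\t-\rho_0\|_1
\]
lies between two positive multiples of $L^{-d/(d+1)}$ for all large $L$.
\end{theorem}

\begin{proof}
Constants may depend on $\ell$. Let $\eta$ be admissible on $\R^d$ or on a large torus. Let $\eta^z$ be its restriction to $\Lambda_z$, regarded as a function on $\T_\ell^d$. Indicating the potential by a superscript, Eq.(\ref{fejer}) gives
\begin{equation}\label{loc}
\cG^{V_\ell}_\theta(\eta)=\ell^{-d}\int\cG^V_\theta(\eta^z)\,dz,
\end{equation}
and the same holds for entropy and energy separately. Since $(V-\delta|V|)_\ell=V_\ell-\delta|V_\ell|$, it follows that $V_\ell$ is strictly stable.

Let $\vartheta$ be the largest $\theta$ such that $\cG^V_\theta\geq0$ on all admissible functions on $\T_\ell^d$, of any mean. By Eq.(\ref{loc}), $\theta_\infty(V_\ell)\geq\vartheta$. Applying Eqs.(\ref{loc}) and (\ref{gc}) to $\ell$--periodic functions gives the reverse inequality. Moreover $\vartheta$ is at most the transition point of $V$ on $\T_\ell^d$, which tends to $\theta_\infty(V)$ as $\ell\to\infty$. So for large $\ell$ we have $V_\ell\in\mathscr V_N$, and $\vartheta=\theta_\infty(V_\ell)$ is smaller than both $\theta^\sharp_\infty(V)$ and $\theta^\sharp_\infty(V_\ell)$. In particular, Lemma \ref{coex} and all of Theorem \ref{stable} apply to $V_\ell$.

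For admissible $\zeta$ on $\T_\ell^d$ let $\mathcal N(\zeta)=\int\min(\zeta^2,1)\leq\frac83\cH(\zeta)$. We claim that for some $n_0>0$
\begin{equation}\label{cell}
\cH(\zeta)\leq C\cG^V_\vartheta(\zeta)+C\,\mathbf 1\{\mathcal N(\zeta)>n_0\}.
\end{equation}
If $\mathcal N(\zeta)>n_0$, this follows from Eq.(\ref{lin}) and the superlinearity of $\Phi$. For the other case, fix $0<\varepsilon\leq1$ with $\vartheta(1+\varepsilon/3)<\theta^\sharp_\infty(V)$. Put $\zeta'=\min(\zeta,\varepsilon)$ and $\zeta''=\zeta-\zeta'$. By stability,
\[
\cE(\zeta)\geq-\|\zeta'\|_2^2/\theta^\sharp_\infty(V)-2\|V\star\zeta'\|_\infty\|\zeta''\|_1 .
\]
Here $\|\zeta'\|_2^2\leq2(1+\varepsilon/3)\cH(\zeta)$ by Eq.(\ref{Phi}), and $\|\zeta''\|_1\leq\cH(\zeta)/\log(1+\varepsilon)$ by convexity. Finally $|\zeta'|\leq1$, $\|\zeta'\|_2^2\leq n_0$ and $V\in L^1$, so $\|V\star\zeta'\|_\infty\to0$ uniformly as $n_0\to0$. This proves Eq.(\ref{cell}).

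Now let $\eta=\eta\t\neq0$ be the minimizer for $V_\ell$ on $\T_L^d$. Write $\theta\t=(1+\tau)\vartheta$ and $H=\cH(\eta)=s_LL^d$. Put $G(z)=\cG^V_\vartheta(\eta^z)\geq0$, $N(z)=\mathcal N(\eta^z)$ and $D=\{z:N(z)>n_0\}$. Since $\cG^{V_\ell}_{\theta\t}(\eta)=0$, Eq.(\ref{loc}) gives
\[
\int G\,dz=\ell^d\frac{\tau}{1+\tau}H .
\]
Integrating Eq.(\ref{cell}) over $z$ yields $H\leq C\tau H+C|D|$. Since $\tau\to0$, we get $0<H\leq C|D|$ for large $L$.

The function $N$ is Lipschitz, with a constant depending only on $\ell$ and $d$. Where $n_0/2\leq N\leq n_0$, Eq.(\ref{cell}) bounds $G$ from below. So $F=\min\{(N-n_0/2)^+,n_0/2\}$ satisfies $|\nabla F|\leq CG$. Also $\int N\leq CH=o(L^d)$, so $F$ vanishes on at least half of the torus. For such functions the Sobolev--Poincar\'e inequality $\|F\|_{d/(d-1)}\leq C\|\nabla F\|_1$ holds with a constant independent of $L$. Since $F=n_0/2$ on $D$,
\[
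H^{(d-1)/d}\leq C|D|^{(d-1)/d}\leq C\int G\leq C\tau H .
\]
That is, $\tau\,s_L^{1/d}\geq1/(CL)$. By Theorem \ref{stable}(b), both $\tau$ and $s_L$ are at most $CL^{-d/(d+1)}$. Inserting either upper bound gives the lower bound for the other quantity. Theorem \ref{stable}(c) completes the proof.
\end{proof}

\noindent{\bf Remark} \ By Theorem \ref{main}, every isotropic, strictly stable $V\in\mathscr V_N$ in $d\geq2$ satisfies the hypothesis. Each such $V$ is therefore an $L^1$ limit of potentials for which the order in Theorem \ref{stable}(b) is exact. We do not prove the lower bounds for $V$ itself.

\subsection{Catastrophic behavior}

Finally suppose that $V$ is not stable. Let $-u_0$ be the infimum of $\cE(g)$ over bounded probability densities $g$ of compact support in $\R^d$. Then $0<u_0\leq\|V^-\|_\infty$.

\begin{theorem}
If $V\in\mathscr V$ is not stable, the transition is discontinuous for large $L$, and as $L\to\infty$
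\[
\theta\t(L)\sim\frac{2d\log L}{u_0L^d},\qquad s_L\sim d\log L,\qquad\|\rho\t-\rho_0\|_1\to2 .
\]
\end{theorem}

\begin{proof}
For a fixed density $g$ as above and $L$ large,
\[
\mathcal F_\theta(g)-\mathcal F_\theta(\rho_0)=\mathcal S(g)+d\log L+\tfrac12\theta\,[L^d\cE(g)-v].
\]
Hence $\frac12\theta\t u_0L^d\leq(1+o(1))\,d\log L$. In particular $\theta\t\to0$, and Lemma \ref{coex} gives $\eta=\eta\t\neq0$.

Let $g\geq0$ be bounded on $\T_L^d$. Restrict its periodic extension to a cube of side $L$ and average over the position of the cube. This gives $\cE_{\phi_LV}(g)\geq-u_0\|g\|_1^2$ on the torus. Since $V$ is bounded below, it follows that $\cE(g)\geq-(u_0+C/L)\|g\|_1^2$.

Apply this to $g=(\eta-K)^+$ with $K=L^d/\log^2L$, and write $\|g\|_1=pL^d$, so that $p\leq1$. By Lemma \ref{split},
\[
s_L=-\tfrac12\theta\t L^{-d}\cE(\eta)\leq3\theta\t K\|V\|_1s_L+\tfrac12\theta\t(u_0+C/L)L^dp^2 .
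\]
Here $\theta\t K\to0$, so $p>0$. By convexity, $\Phi(t)\geq(t-K)^+\log K$. Therefore
\[
(1-o(1))\,p\,d\log L\leq s_L\leq(1+o(1))\tfrac12\theta\t u_0L^dp^2\leq(1+o(1))\,p^2d\log L .
\]
This forces $p\to1$, and the first two assertions follow. The third holds because $2p\leq\|\rho\t-\rho_0\|_1\leq2$.
\end{proof}

\noindent{\bf Remark} \ The trial density is the one used in \cite[Theorem 3.4]{CP}. The bound is stated there as $O(L^{-d})$, but the theorem above shows that the logarithm is needed. Together with Theorem \ref{stable}, we obtain a dichotomy on all of $\mathscr V_N$: the jump $\|\rho\t-\rho_0\|_1$ tends to $0$ if $V$ is stable and to $2$ if it is not.

\end{document}
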